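\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem1}[Thm]{Remark}
\newenvironment{Rem}{\begin{Rem1}\rm}{\end{Rem1}}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\stmod}{\text{-}\underline{\mathrm{mod}}}

\begin{document}

\title[Brauer graph algebras and stable equivalence of Morita type]{A short
proof of the classification of Brauer graph algebras under stable equivalence
of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}
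\maketitle

{\noindent\small{\bf Abstract:} Li, Chen, Liu and Xing showed that stable
equivalence of Morita type and derived equivalence divide Brauer graph algebras
into the same classes. We give a short proof that works in all characteristics
at once and needs no analysis of exceptional graphs. The multiplicities are
recovered by a trace argument, and the edges and faces by counting ranks of
arrows. The second argument also replaces the theorems of Antipov and of
Antipov--Zvonareva on stable equivalences that the original proof quotes.}

\section{Introduction}

A Brauer graph algebra is a symmetric algebra built from a graph on an oriented
surface, with a positive integer attached to each vertex. These algebras
originate in modular representation theory, and over an algebraically closed
field they are exactly the symmetric special biserial algebras
(\cite{Ro,Sch}). One would like to know how much of the graph is remembered by
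the derived category and by the stable category.

For the derived category the answer is due to Opper and Zvonareva \cite{OZ}.
For the stable category, Antipov \cite{A} studied the faces, the number of
vertices and bipartiteness, and the number of edges was treated by
Pogorza\l y \cite{P} and by Antipov and Zvonareva \cite{AZ1}. Li, Chen, Liu and
Xing recently added the multiplicities, for equivalences of Morita type, and
obtained the theorem that we reprove here.

\begin{Thm}\textnormal{(\cite[Theorem 1.1]{LCLX}; see
Subsection~\ref{subsec:proof})}\label{main}
Let $\Gamma$ and $\Gamma'$ be Brauer graphs, and let $A$ and $A'$ be their
algebras over an algebraically closed field. There is a stable equivalence of
Morita type between $A$ and $A'$ if and only if there is a derived equivalence
between them. When this holds and the algebras are not local, $\Gamma$ and
$\Gamma'$ agree in each of the following:
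\begin{enumerate}
\item the numbers of vertices, of edges and of faces;
\item the multi-set of face perimeters;
\item the multi-set of vertex multiplicities;
\item being bipartite or not.
\end{enumerate}
\end{Thm}

The proof in \cite{LCLX}, which is the only one we know of, takes (1), (2) and
(4) from \cite{A,AZ1} and proves (3) in two different ways. In positive
characteristic it uses the quotient $Z(A)/R(A)$ of the center by the Reynolds
ideal. In characteristic zero it computes the Higman ideal, the stable center
and its socle, and compares dimensions of centers. Two exceptional graphs are
then handled by Auslander--Reiten theory, with a further argument in
characteristic $2$.

Our proof rests on two elementary facts. The first makes the characteristic
irrelevant.

\begin{Prop}\textnormal{(see Proposition~\ref{prop:reynolds})}
For symmetric algebras over any algebraically closed field, the algebra
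$Z(A)/R(A)$ is invariant under stable equivalence of Morita type.
\end{Prop}

This was known in positive characteristic \cite[Proposition 5.8]{KLZ} and for
algebras with non-singular Cartan matrix \cite[Section 1]{ZZ}. We adapt
Brou\'e's argument for the stable center \cite[Proposition 5.4]{B}, factoring
out all bimodules $X\otimes_kY$ where he factors out the projective ones.

The second fact gives the edges and faces, for every graph.

\begin{Prop}\textnormal{(see Proposition~\ref{prop:faces})}
If two Brauer graph algebras $A_\Gamma$ and $A'$ have triangle equivalent
stable categories, then $A'\cong A_\Delta$ for some Brauer graph $\Delta$ with
the same face perimeters as $\Gamma$.
\end{Prop}

To prove it we transport the periodic modules along the Green walks of $\Gamma$
(\cite{G,Ro}) to $A'$. Bounding stable homomorphisms out of these modules is an
idea found in \cite{P,A,AZ1}, and it is also used in \cite{CLLX}. The new point
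is that the transported modules need not be identified: the differentials in
their projective resolutions are themselves the arrows of a presentation of
$A'$.

As in \cite{LCLX}, the derived equivalence finally comes from \cite{OZ}, and
the converse from \cite{R}. Besides these we quote the classification of
indecomposable modules, a spanning set of the center and, for the last sentence
of Theorem~\ref{main} only, the uniqueness of the Brauer graph. No result of
\cite{LCLX}, \cite{A}, \cite{AZ1} or \cite{ZZ} is assumed in the proof.

Section~\ref{sec:prelim} fixes notation and states the quoted results.
Section~\ref{sec:class} contains the proof, and Section~\ref{sec:rmk} two
remarks on it.

\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed. Algebras, modules and bimodules are
finite-dimensional over $k$, functors are $k$-linear, and modules are left
modules unless we say otherwise. Paths are composed from right to left. We
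write $|A|$ for the number of isomorphism classes of simple $A$-modules, and
$\rk_X(a)$ for the rank of $a\in A$ acting on a module $X$. A symmetric algebra
carries a \emph{symmetrizing form}: a linear form $\lambda$ with
$\lambda(ab)=\lambda(ba)$ whose kernel contains no nonzero left ideal.

\subsection{Brauer graph algebras}

\begin{Def}\textnormal{(cf. \cite[Section 1]{OZ})}
A Brauer graph $\Gamma$ consists of a finite nonempty set $H$ of half-edges, a
fixed-point-free involution $\iota$ and a permutation $\rho$ of $H$ that
generate a transitive group, and an integer $m(v)\geq1$ for each $\rho$-orbit
$v$, called its multiplicity. The orbits of $\rho$, of $\iota$ and of
$\varphi=\iota\rho$ are the vertices, the edges and the faces. The perimeter of
a face is its cardinality.
\end{Def}

The quiver of $\Gamma$ has one vertex for each edge $\{h,\iota h\}$, with
idempotent $e_h=e_{\iota h}$, and one arrow $\alpha_h$ for each $h\in H$, from
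the edge of $h$ to the edge of $\rho h$. For $h\in v$ and $i\geq1$ put
\[
n_h=m(v)|v|,\qquad
\alpha_{h,i}=\alpha_{\rho^{i-1}h}\cdots\alpha_{\rho h}\alpha_h .
\]
The \emph{Brauer graph algebra} $A=A_\Gamma$ is given by this quiver and the
relations
\begin{equation}\label{eq:rel}
\alpha_{\varphi h}\alpha_h=0,\qquad
\alpha_{h,n_h}=\alpha_{\iota h,n_{\iota h}}\qquad(h\in H).
\end{equation}
This is the presentation of \cite{OZ}. It keeps the arrows with $n_h=1$, which
are socle elements, and defines the same algebra as the usual admissible
presentation. The algebra $A$ is basic, indecomposable and symmetric. It has a
basis consisting of the paths $\alpha_{h,i}$ with $0<i<n_h$ and, for each edge,
the elements $e_h$ and $s_h=\alpha_{h,n_h}$. The element $s_h$ spans
$\soc(Ae_h)$.

Every indecomposable non-projective $A$-module $X$ is a string or a band module
(\cite{WW,BR}). Thus $X$ is a sum of $d$ copies of $k^t$, placed along a line
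(and then $t=1$) or around a circle. Each of the $d-1$, respectively $d$, links
is labelled by an arrow, which maps one of the linked copies isomorphically to
the other, and the arrows act as zero elsewhere. Distinct links with the same
label have distinct sources and distinct targets. So the ranks of the arrows
add up to $d-1$, respectively $dt$, and in both cases
\begin{equation}\label{eq:rank}
\sum_{h\in H}\rk_X(\alpha_h)\geq\dim X-1 .
\end{equation}

\begin{Thm}\textnormal{(\cite[Theorem 7.12]{OZ})}\label{thm:OZ}
If two Brauer graphs with at least two edges agree in the data
\textnormal{(1)--(4)} of Theorem~\ref{main}, then their algebras are derived
equivalent.
\end{Thm}

\begin{Prop}\textnormal{(\cite[Lemma 3.1]{AZ2})}\label{prop:unique}
Two Brauer graphs with at least two edges are isomorphic if their algebras are.
\end{Prop}

\subsection{Stable equivalence of Morita type}

\begin{Def}\textnormal{(\cite{B})}\label{def:stM}
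A stable equivalence of Morita type between algebras $A$ and $B$ is a pair of
bimodules ${}_AM_B$ and ${}_BN_A$, each projective on either side, such that
$M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ as bimodules,
with $P$ and $Q$ projective bimodules.
\end{Def}

For symmetric algebras, $N\otimes_A-$ then induces a triangle equivalence
$A\stmod\to B\stmod$. Any triangle equivalence commutes with the syzygy functor
$\Omega$ and preserves $\Ext^1$. It also preserves the Grothendieck group of
the stable category, which is the cokernel of the Cartan matrix (\cite{TW}).

\begin{Thm}\textnormal{(\cite[Corollary 5.5]{R})}\label{thm:Rickard}
Derived equivalent self-injective algebras are stably equivalent of Morita
type.
\end{Thm}

\subsection{Centers}

The \emph{Reynolds ideal} of the center $Z(A)$ is $R(A)=Z(A)\cap\soc(A)$. Let
$A=A_\Gamma$. For a vertex $v$ put $z_v=\sum_{h\in v}\alpha_{h,|v|}$. By
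\eqref{eq:rel}, $z_v^t=\sum_{h\in v}\alpha_{h,t|v|}$ for $t\geq1$, and
$z_vz_w=0$ for $v\neq w$. If $\varphi h=h$, then $\rho h=\iota h\neq h$, and we
put $q_h=\alpha_{\rho h,n_h-1}$.

\begin{Prop}\textnormal{(first part of
\cite[Proposition 4.1]{AZ2})}\label{prop:center}
The space $Z(A_\Gamma)$ is spanned by $1$, the $z_v^t$ with $0<t<m(v)$, the
$q_h$ with $\varphi h=h$, and the $s_h$.
\end{Prop}

\section{Proof of the classification}\label{sec:class}

\subsection{The Reynolds ideal and the multiplicities}

\begin{Prop}\label{prop:reynolds}
If two symmetric algebras $A$ and $B$ are stably equivalent of Morita type,
then $Z(A)/R(A)\cong Z(B)/R(B)$ as $k$-algebras.
\end{Prop}

\begin{proof}
Call a bimodule \emph{split} if it is a direct summand of some $X\otimes_kY$,
with $X$ a left module and $Y$ a right module. Projective bimodules are split,
and so are finite direct sums of split bimodules. Let $\mathcal C(A)$ be the
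category of $A$-$A$-bimodules modulo the maps that factor through split ones.

Take $M,N,P,Q$ as in Definition~\ref{def:stM}. The functor
$N\otimes_A-\otimes_AM$ sends $X\otimes_kY$ to
$(N\otimes_AX)\otimes_k(Y\otimes_AM)$, so it induces a functor
$\mathcal C(A)\to\mathcal C(B)$. Likewise $M\otimes_B-\otimes_BN$ induces one
in the other direction. For any bimodule $U$, the bimodules $P\otimes_AU$ and
$U\otimes_AP$ are split, being summands of $A^n\otimes_kU$ and $U\otimes_kA^n$
for some $n$. So the composite
$U\mapsto(A\oplus P)\otimes_AU\otimes_A(A\oplus P)$ is isomorphic to the
identity of $\mathcal C(A)$, and similarly for $B$. We obtain an equivalence
that sends $A$ to $B\oplus Q$, which is isomorphic to $B$ in $\mathcal C(B)$.
Hence $\End_{\mathcal C(A)}(A)\cong\End_{\mathcal C(B)}(B)$.

It remains to show that multiplication by $z\in Z(A)$ on $A$ factors through a
split bimodule if and only if $Jz=0$, where $J=\rad(A)$. If $Jz=0$, it factors
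through $A/J\cong\bigoplus_SS\otimes_kS^*$, where $S$ runs over the simple
modules. Conversely, suppose that it factors as
$A\xrightarrow{f}X\otimes_kY\xrightarrow{g}A$. Write
$f(1)=\sum_ix_i\otimes y_i$, choose a symmetrizing form $\lambda$, and define
\[
\theta\colon X\to X,\qquad
\theta(x)=\sum_i\lambda\bigl(g(x\otimes y_i)\bigr)\,x_i .
\]
For $a\in A$ we have $\lambda g(ax\otimes y)=\lambda g(x\otimes ya)$ and
$\sum_ix_i\otimes y_ia=\sum_iax_i\otimes y_i$, so $\theta(ax)=a\theta(x)$. If
$a\in J$, the operator $a\theta$ is therefore nilpotent, and
\[
0=\operatorname{tr}(a\theta)=\sum_i\lambda\bigl(g(ax_i\otimes y_i)\bigr)
=\lambda(az).
\]
Thus $\lambda$ vanishes on the left ideal $Jz$, and $Jz=0$.
\end{proof}

The next lemma is a numerical form of the description of $Z(A)/R(A)$ in
\cite[Subsection 2.3]{LCLX}, where it serves the same purpose.

\begin{Lem}\label{lem:mult}
Let $\mathfrak m$ be the radical of $Z(A_\Gamma)/R(A_\Gamma)$, and let $l$ be
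the number of faces of perimeter $1$. Then
\[
\#\{v\mid m(v)>t\}=
\begin{cases}
\dim\mathfrak m/\mathfrak m^2-l,&t=1,\\
\dim\mathfrak m^t/\mathfrak m^{t+1},&t\geq2.
\end{cases}
\]
\end{Lem}

\begin{proof}
The $s_h$ span $R(A_\Gamma)$. The elements $z_v^j$ with $0<j<m(v)$ and the
$q_h$ involve disjoint sets of basis paths, so by
Proposition~\ref{prop:center} their classes form a basis of $\mathfrak m$. We
have $z_vz_w=0$ for $v\neq w$, while $z_v^{m(v)}$ and $\rad(A_\Gamma)q_h$ lie
in the socle. Hence for $t\geq2$ the classes of the $z_v^j$ with
$t\leq j<m(v)$ form a basis of $\mathfrak m^t$.
\end{proof}

\subsection{Edges and faces}

In the next two lemmas, $B$ is a basic indecomposable symmetric algebra with
radical $J$, $\varphi$ is a permutation of a finite set $H$, and
$h\mapsto f_h$ is a two-to-one map from $H$ onto a complete set of primitive
orthogonal idempotents of $B$.

\begin{Lem}\label{lem:ext}
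Suppose given exact sequences of $B$-modules
\begin{equation}\label{eq:walk}
0\to N_{\varphi h}\to Bf_{\varphi h}\to N_h\to0\qquad(h\in H),
\end{equation}
and let the composite $Bf_{\varphi h}\to N_h\to Bf_h$ be right multiplication
by $\beta_h\in f_{\varphi h}Bf_h$. Then $\beta_{\varphi h}\beta_h=0$, and for
every $B$-module $Y$,
\[
\sum_{h\in H}\dim\Ext^1_B(N_h,Y)=2\dim Y-2\sum_{h\in H}\rk_Y(\beta_h).
\]
\end{Lem}

\begin{proof}
Splicing the sequences gives projective resolutions whose differentials are the
right multiplications by the $\beta_h$. So $\beta_{\varphi h}\beta_h=0$, and
$\Ext^1_B(N_{\varphi^{-1}h},Y)$ is the homology of
\[
f_hY\xrightarrow{\ \beta_h\ }f_{\varphi h}Y
\xrightarrow{\ \beta_{\varphi h}\ }f_{\varphi^2h}Y .
\]
Its dimension is
$\dim f_{\varphi h}Y-\rk_Y(\beta_h)-\rk_Y(\beta_{\varphi h})$. Now sum over $h$.
\end{proof}

The following is the familiar argument that symmetric special biserial algebras
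are Brauer graph algebras (cf. \cite{Ro,Sch}). We include it in order to keep
track of the faces.

\begin{Lem}\label{lem:recognition}
Assume $\dim B>2$. Let $\beta_h\in f_{\varphi h}Jf_h$, for $h\in H$, be nonzero
elements that span $J$ modulo $J^2$ and satisfy
$\beta_{\varphi h}\beta_h=0$. Then $B\cong A_\Delta$ for a Brauer graph
$\Delta$ on $H$ whose faces are the orbits of $\varphi$.
\end{Lem}

\begin{proof}
Let $\iota$ exchange the two elements in each fibre of $h\mapsto f_h$, and put
$\rho=\iota\varphi$. The $f_h$ and $\beta_h$ generate the indecomposable
algebra $B$, so $\langle\iota,\rho\rangle$ is transitive on $H$. Since
$f_g=f_{\varphi h}$ only for $g\in\{\varphi h,\rho h\}$,
\begin{equation}\label{eq:next}
\beta_g\beta_h\neq0\quad\text{implies}\quad g=\rho h .
\end{equation}
Put $\beta_{h,i}=\beta_{\rho^{i-1}h}\cdots\beta_h$, and let $n_h\geq1$ be
maximal with $\beta_{h,n_h}\neq0$. Then $J\beta_{h,n_h}=0$, so $\beta_{h,n_h}$
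spans the one-dimensional left ideal $\soc(Bf_h)$. Thus
$c_h=\lambda(\beta_{h,n_h})\neq0$, where $\lambda$ is a symmetrizing form.

If $n=n_h\geq2$, moving the rightmost factor to the left gives
$\lambda(\beta_h\beta_{\rho^{n-1}h}\cdots\beta_{\rho h})=c_h\neq0$. By
\eqref{eq:next},
\begin{equation}\label{eq:rotate}
\rho^{n_h}h=h\quad\text{and}\quad\lambda(\beta_{\rho h,n_h})=c_h .
\end{equation}
So $n_{\rho h}\geq n_h$. This inequality is trivial when $n_h=1$, and therefore
$n_h$ is constant on $\rho$-orbits.

If $n_h=1$, then $\lambda(\beta_h)\neq0$ forces $f_{\rho h}=f_h$, that is,
$\rho h\in\{h,\iota h\}$. Suppose that $\rho h=\iota h$. Then $n_{\iota h}=1$
too, so $\rho$ preserves $\{h,\iota h\}$ and $H=\{h,\iota h\}$. Hence $B$ is
local with $J=\soc(B)$, contrary to $\dim B>2$. So $\rho h=h$, and
\eqref{eq:rotate} holds for all $h$.

Consequently, on each $\rho$-orbit $v$ both $n_h$ and $c_h$ are constant, and
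$m(v)=n_h/|v|$ is an integer. This defines $\Delta$. Multiplying all $\beta_h$
with $h\in v$ by one $n_h$-th root of $c_h^{-1}$, we may assume that every
$c_h$ is $1$. Then $\beta_{h,n_h}=\beta_{\iota h,n_{\iota h}}$, so the
relations \eqref{eq:rel} hold and we get a surjection $A_\Delta\to B$. Its
kernel contains no $s_h$, and hence is zero.
\end{proof}

\begin{Prop}\label{prop:faces}
Let $A=A_\Gamma$, let $B$ be a basic indecomposable symmetric algebra, and let
$F\colon A\stmod\to B\stmod$ be a triangle equivalence. Then $|A|\leq|B|$. If
$|A|=|B|$, then $B\cong A_\Delta$ for a Brauer graph $\Delta$ with the same
multi-set of face perimeters as $\Gamma$. Equality holds whenever $B$ is a
Brauer graph algebra.
\end{Prop}

\begin{proof}
The last assertion follows by applying the first to $F$ and to its
quasi-inverse.

\medskip
{\it Step 1: A bound on extensions.}
The module $M_h=A\alpha_h$ has dimension $n_h$, and
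$\dim Ae_{\varphi h}=n_{\varphi h}+n_{\rho h}=n_{\varphi h}+n_h$. So right
multiplication by $\alpha_h$ gives an exact sequence
\[
0\to M_{\varphi h}\to Ae_{\varphi h}\to M_h\to0 .
\]
In particular $M_h$ is indecomposable and not projective, with
$\Omega M_h\cong M_{\varphi h}$. Lemma~\ref{lem:ext}, applied to $A$, and
\eqref{eq:rank} give $\sum_h\dim\Ext^1_A(M_h,X)\leq2$ for every indecomposable
non-projective $X$.

Let $N_h$ be the indecomposable non-projective $B$-module that represents
$F(M_h)$. Then $\Omega N_h\cong N_{\varphi h}$, and
\begin{equation}\label{eq:bound}
\delta(Y):=\sum_{h\in H}\dim\Ext^1_B(N_h,Y)\leq2
\end{equation}
for every indecomposable $B$-module $Y$. (If $Y$ is projective, then
$\delta(Y)=0$.)

\medskip
{\it Step 2: Modules of dimension one.}
For a simple module $S$ we have
$\Ext^1_B(N_h,S)\cong\Hom_B(N_{\varphi h},S)$. Summing over all $S$ gives
\[
2|A|=|H|\leq\sum_{h\in H}\dim\operatorname{top}(N_h)=\sum_S\delta(S)\leq2|B| .
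\]
From now on let $|A|=|B|$. Then every $N_h$ has a simple top, and every simple
module is the top of $N_h$ for exactly two $h$. From a fixed complete set of
primitive orthogonal idempotents, choose $f_{\varphi h}$ such that
$Bf_{\varphi h}$ is a projective cover of $N_h$. The map $h\mapsto f_h$ is
two-to-one, and the covers give sequences \eqref{eq:walk}. The resulting
elements $\beta_h$ are nonzero, lie in $J=\rad(B)$ and satisfy
$\beta_{\varphi h}\beta_h=0$.

\medskip
{\it Step 3: Modules of dimension two.}
The space $I=J^2+\sum_hk\beta_h$ is a two-sided ideal, because $B$ is spanned
by $J$ and the $f_h$. Suppose that $I\neq J$. Choose $h$ with $If_h\neq Jf_h$,
and a maximal submodule $K$ of $Jf_h$ containing $If_h$. Then $Y=Bf_h/K$ is
indecomposable of dimension $2$, and $IY=0$. Lemma~\ref{lem:ext} gives
$\delta(Y)=4$, contradicting \eqref{eq:bound}.

So $I=J$, and Lemma~\ref{lem:recognition} provides $\Delta$ if $\dim B>2$.
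Otherwise $B\cong k[x]/(x^2)$, and $A$ has only one indecomposable
non-projective module. Then $A$ is local with simple radical, so $A\cong B$ and
we take $\Delta=\Gamma$.
\end{proof}

\subsection{Vertices and the main theorem}\label{subsec:proof}

We count vertices through the Cartan matrix, following Antipov
\cite[Section 3]{A}.

\begin{Lem}\label{lem:vertices}
Let $\Gamma$ and $\Delta$ have equally many edges and equally many faces, and
let $A_\Gamma\stmod$ and $A_\Delta\stmod$ be triangle equivalent. Then $\Gamma$
and $\Delta$ have equally many vertices, and one is bipartite if and only if
the other is.
\end{Lem}

\begin{proof}
Let $\Gamma$ have $r$ vertices, $n$ edges and $p$ faces. Put $b=1$ if $\Gamma$
is bipartite and $b=0$ if not. Let $D$ be the $r\times n$ incidence matrix,
with entries $|v\cap e|$. For $h\in v$, exactly $m(v)|v\cap e|$ of the paths
$\alpha_{h,1},\dots,\alpha_{h,n_h}$ end at the edge $e$. These lists for $h$
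and $\iota h$ together give the basis of $A_\Gamma e_h$, with a second copy of
$s_h$ in place of $e_h$. So the Cartan matrix is
$D^{T}\operatorname{diag}(m(v))D$, and as all $m(v)>0$ it has the same rank as
$D$ over $\mathbb Q$.

The kernel of $D^{T}$ consists of the functions on vertices with opposite
values at the two ends of each edge, so it has dimension $b$. Hence the
Grothendieck group of $A_\Gamma\stmod$ has rank $n-r+b$, and $r-b$ is the same
for both graphs. Taking signs of permutations in $\varphi=\iota\rho$ gives
$p\equiv n+r\pmod2$, so the parity of $r$ is also the same. Since
$b\in\{0,1\}$, both $b$ and $r$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One implication is Theorem~\ref{thm:Rickard}. For the other, let $A=A_\Gamma$
and $A'=A_{\Gamma'}$ be stably equivalent of Morita type. By
Proposition~\ref{prop:faces}, $A'\cong A_\Delta$, where $\Gamma$ and $\Delta$
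agree in (2), and hence in the numbers of faces and edges. By
Lemma~\ref{lem:vertices} they agree in (1) and (4). By
Proposition~\ref{prop:reynolds} and Lemma~\ref{lem:mult}, for every $t\geq1$
they have equally many vertices of multiplicity greater than $t$. Their total
numbers of vertices are equal, so they agree in (3).

If there is one edge, each graph is a loop or a segment and is determined by
(3), so $A\cong A'$. If there are at least two edges, $A$ and $A'$ are derived
equivalent by Theorem~\ref{thm:OZ}. In that case $\Delta\cong\Gamma'$ by
Proposition~\ref{prop:unique}, so $\Gamma$ and $\Gamma'$ agree in (1)--(4).
\end{proof}

\section{Further remarks}\label{sec:rmk}

\begin{Rem}
The exceptional graphs of \cite{LCLX} are the loop of multiplicity $1$ and the
segment with multiplicities $2,2$. Their algebras $k[x,y]/(x^2,y^2)$ and
$k[x,y]/(xy,x^2-y^2)$ are isomorphic when $\operatorname{char}k\neq2$, although
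the graphs have different faces. They need no attention above because $\Gamma$
is compared with the graph $\Delta$ that the equivalence produces, which for a
local algebra may differ from $\Gamma'$.
\end{Rem}

\begin{Rem}
By \cite[Theorem 2]{AZ1}, an algebra stably equivalent to a special biserial
algebra has the same number of non-projective simple modules. If one grants
this, then $|A|=|B|$ always holds in Proposition~\ref{prop:faces}. So a basic
indecomposable symmetric algebra whose stable category is triangle equivalent
to that of a Brauer graph algebra is itself a Brauer graph algebra. This
conclusion is due to Chen, Li, Liu and Xing \cite{CLLX}, whose revised version
proves it for arbitrary stable equivalences between symmetric algebras; see
also \cite[Appendix A]{LCLX} for equivalences of Morita type.
\end{Rem}

\begin{thebibliography}{LCLX}

\bibitem[A]{A} M. A. Antipov, Invariants of the stable equivalence of symmetric
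special biserial algebras. J. Math. Sci. (N.Y.) 140 (2007), 611--621.

\bibitem[AZ1]{AZ1} M. Antipov and A. Zvonareva, On stably biserial algebras and
the Auslander--Reiten conjecture for special biserial algebras. Zap. Nauchn.
Sem. POMI 460 (2017), 5--34.

\bibitem[AZ2]{AZ2} M. Antipov and A. Zvonareva, Brauer graph algebras are
closed under derived equivalence. Math. Z. 301 (2022), 1963--1981.

\bibitem[B]{B} M. Brou\'e, Equivalences of blocks of group algebras. In: Finite
dimensional algebras and related topics, Kluwer, 1994, 1--26.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, Auslander--Reiten sequences
with few middle terms and applications to string algebras. Comm. Algebra 15
(1987), 145--179.

\bibitem[CLLX]{CLLX} P. Chen, N. Li, Y. Liu and B. Xing, Brauer graph algebras
are closed under stable equivalence of Morita type. arXiv:2608.14253.

\bibitem[G]{G} J. A. Green, Walking around the Brauer tree. J. Austral. Math.
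Soc. 17 (1974), 197--213.

\bibitem[KLZ]{KLZ} S. Koenig, Y. Liu and G. Zhou, Transfer maps in Hochschild
(co)homology and applications to stable and derived invariants and to the
Auslander--Reiten conjecture. Trans. Amer. Math. Soc. 364 (2012), 195--232.

\bibitem[LCLX]{LCLX} N. Li, P. Chen, Y. Liu and B. Xing, Classification of
Brauer graph algebras under stable equivalence of Morita type.
arXiv:2608.22715.

\bibitem[OZ]{OZ} S. Opper and A. Zvonareva, Derived equivalence classification
of Brauer graph algebras. Adv. Math. 402 (2022), 108341.

\bibitem[P]{P} Z. Pogorza\l y, Algebras stably equivalent to selfinjective
special biserial algebras. Comm. Algebra 22 (1994), 1127--1160.

\bibitem[R]{R} J. Rickard, Derived equivalences as derived functors. J. London
Math. Soc. (2) 43 (1991), 37--48.

\bibitem[Ro]{Ro} K. W. Roggenkamp, Biserial algebras and graphs. In: Algebras
and modules II, CMS Conf. Proc. 24, Amer. Math. Soc., 1998, 481--496.

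\bibitem[Sch]{Sch} S. Schroll, Trivial extensions of gentle algebras and Brauer
graph algebras. J. Algebra 444 (2015), 183--200.

\bibitem[TW]{TW} H. Tachikawa and T. Wakamatsu, Cartan matrices and
Grothendieck groups of stable categories. J. Algebra 144 (1991), 390--398.

\bibitem[WW]{WW} B. Wald and J. Waschb\"usch, Tame biserial algebras.
J. Algebra 95 (1985), 480--500.

\bibitem[ZZ]{ZZ} G. Zhou and A. Zimmermann, Classifying tame blocks and related
algebras up to stable equivalences of Morita type. J. Pure Appl. Algebra 215
(2011), 2969--2986.

\end{thebibliography}

\end{document}
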